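\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\aca{{\mathsf{ACA}_0}}
\newcommand\acap{{\mathsf{ACA}_0^+}}
\newcommand\atr{{\mathsf{ATR}_0}}
\newcommand\pica{{\Pi^1_1\text{-}\mathsf{CA}_0}}
\newcommand\kp{{\mathsf{KP}}}
\newcommand\wo{{\textsc{wo}}}
\newcommand\emb{\hookrightarrow}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\U{\mathbb{U}}
\newcommand\cC{\mathcal{C}}
\newcommand\cT{\mathcal{T}}
\newcommand\norm[1]{|#1|_{\Pi^1_2}}

\begin{document}
\title{Provability, Embeddability, and the $\Pi^1_2$-Norms of Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

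\begin{abstract}
Aguilera and Pakhomov attached to every $\Pi^1_2$-sound theory a dilator, its $\Pi^1_2$-norm, which plays the role of the proof-theoretic ordinal one level higher in the analytical hierarchy. We give a general method for computing it. Modulo true $\Sigma^1_1$ sentences, a dilator is provable from a true $\Pi^1_3$ axiom over $\aca$ if and only if it embeds into a member of an explicit sequence built from the ptyx of that axiom. The main tool is a functorial boundedness theorem.

We deduce the norms of $\acap$, $\atr$, $\kp$ and $\pica$, and we characterize by closure conditions the dilators that are norms of recursively enumerable theories. Finally, we extend the main theorem to axioms and consequences of every complexity $\Pi^1_n$.
\end{abstract}

\keywords{Proof theory, ordinal analysis, dilator, ptyx, wellordering principle}
\subjclass[2020]{03F15, 03F35 (primary), 03B30, 03D60 (secondary)}
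\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this article we carry out the $\Pi^1_2$ analysis of theories whose foundations were laid by Aguilera and Pakhomov \cite{AP}. We compute the norms of standard systems, determine which functors occur as norms, and extend the method to the whole analytical hierarchy.

Ordinal analysis measures the $\Pi^1_1$ consequences of a theory $T$ by the supremum $|T|_{\Pi^1_1}$ of its provable recursive wellorders. One level up, wellorders are replaced by Girard's dilators \cite{Gi81}, which are uniform, wellfoundedness preserving functors on linear orders. It is shown in \cite{AP} that the provable recursive dilators of a $\Pi^1_2$-sound theory $T$ have a least upper bound under embeddability. This bound is the \emph{$\Pi^1_2$-norm} $\norm{T}$.

A good deal is known about the \emph{values} of provable dilators at ordinals. Catlow \cite{Ca94} bounded them for $\aca$, and Pakhomov and Walsh \cite{PW} determined them for iterated $\omega$-model reflection. Arai \cite{Ar20} computed the ordinals of wellordering principles given by normal functions. To find the norm, however, one has to turn proofs into natural transformations, and this has been the obstacle. The norm of $\aca$ has been announced by Aguilera and Pakhomov (see \cite{Je25}). Jeon \cite{Je26} recently made the ordinal analysis of $\kp$ functorial, and notes that this does not yield the norm, for lack of a functorial boundedness theorem. We prove such a theorem and use it to treat all theories by one method.

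We write $D\emb E$ if $D$ embeds into $E$, and $D\equiv E$ for bi-embeddability. We write $T^*$ for $T$ together with all true $\Sigma^1_1$ sentences.

\subsection{Provability and embeddability}
A \emph{ptyx} is a uniform functor from dilators to wellorders. Over $\aca$, every $\Pi^1_3$ sentence says that some recursive functor is a ptyx. Our main result reads off the $\Pi^1_2$ consequences of the sentence from this functor.

\begin{thmx}\label{thmA}
Let $P$ be a recursive ptyx and let $T=\aca+{}$``$P$ is a ptyx.'' Define dilators $P_k$ by
\[P_0(X)=X+\omega,\qquad P_{k+1}(X)=\omega^{P_k(P_k(X))\,+\,P(Y\mapsto P_k(X+Y))}.\]
The following are equivalent for every recursive pre-dilator $D$:
\begin{enumerate}
\item $T^*$ proves that $D$ is a dilator;
\item $D\emb P_k$ for some $k$.
\end{enumerate}
Consequently, $\norm{T}\equiv\sum_k P_k$ and $|T|_{\Pi^1_1}=\sup_k P_k(0)$.
\end{thmx}

For a $\Pi^1_2$ axiom ``$E$ is a dilator'' the answer is simpler. Put
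\[\widehat E(X)=\omega^{E(X)+X+1},\qquad E^\infty=\sum_k\widehat E^{\,k},\]
where $\widehat E^{\,k}$ is the $k$-fold composite. Then the norm is $E^\infty$. For an ordinal $\alpha$, the value $E^\infty(\alpha)$ is the least $\varepsilon$-number above $\alpha$ that is closed under $E$.

\subsection{The norms of particular theories}
By Theorem \ref{thmA}, an equivalence between a theory and a wellordering principle determines the norm of the theory. Below, $\varepsilon$ and $\varphi_\alpha$ are the dilators of the $\varepsilon$-numbers and of the $\alpha$th Veblen function, and $V(X)=\varphi_{1+X}(0)$. Further, $\vartheta$ is Freund's Bachmann--Howard ptyx \cite{Fr20}, and $\alpha_0<\alpha_1<\cdots$ are standard notations cofinal in the Bachmann--Howard ordinal $\eta$.

\begin{thmx}\label{thmB}
Up to bi-embeddability, the following theories have the following norms.
\[\begin{array}{lll}
T&\norm{T}&\text{value at an ordinal }\alpha\\ \hline
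\aca,\ \Sigma^1_1\text{-}\mathsf{AC}_0&0^\infty&\text{next $\varepsilon$-number}\\
\acap&\varepsilon^\infty&\text{next value of }\varphi_2\\
\atr&V^\infty&\text{next strongly critical ordinal}\\
\kp&\sum_k\widehat{\varphi_{\alpha_k}}^{\,k}&\text{next value of }\varphi_\eta\\
\pica,\ \Sigma^1_2\text{-}\mathsf{AC}_0&\sum_k\vartheta_k&\sup_k\vartheta_k(\alpha)
\end{array}\]
\end{thmx}

The first line is the result announced by Aguilera and Pakhomov. The line for $\kp$ says that its impredicativity enters the norm only through the constant $\eta$. For $\pica$ we also show that the sentences ``$\vartheta_k$ is a dilator'' axiomatize its $\Pi^1_2$ consequences over $\aca$. A model-theoretic description of those consequences is given by Suzuki and Yokoyama \cite{SY}.

\subsection{Which dilators are norms?}
The proof-theoretic ordinals of $\Pi^1_1$-sound, recursively enumerable extensions of $\aca$ are the recursive $\varepsilon$-numbers. The Spectrum Problem of \cite{AP} asks for a description of this kind for an invariant of $\Pi^1_2$-unsound theories. We solve the corresponding problem for the $\Pi^1_2$-sound ones, which form Category D of that article.

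\begin{definition}\label{DefEps}
A dilator $N$ is an \emph{$\varepsilon$-dilator} if the following hold:
\begin{enumerate}
\item for every $X$, every element of $N(X)$ lies below an element of $N(0)$;
\item the class of dilators $D$ with $D+1\emb N$ contains $X\mapsto\omega^{X+1}$ and is closed under sums and composition.
\end{enumerate}
\end{definition}

\begin{thmx}\label{thmC}
Let $S$ and $T$ range over the $\Pi^1_2$-sound, recursively enumerable extensions of $\aca$.
\begin{enumerate}
\item A recursive dilator is bi-embeddable with some $\norm{T}$ if and only if it is an $\varepsilon$-dilator.
\item $\norm{S}\emb\norm{T}$ if and only if $T^*$ proves every $\Pi^1_2$ theorem of $S$.
\end{enumerate}
\end{thmx}

The second item is the analog of a theorem of Walsh \cite{Wa23} on proof-theoretic ordinals.

\subsection{Higher complexities}
Every sentence of second-order arithmetic says that some recursive functor of finite level is a ptyx. In \S\ref{SectHigher} we define a typed $\lambda$-calculus whose operations are sum, product, exponentiation, and one completion operator at each level.

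\begin{thmx}\label{thmD}
Let $\mathcal P$ be a set of recursive ptykes of arbitrary levels, and let $T$ be $\aca$ together with the assertions that they are ptykes. A recursive $n$-pre-ptyx is a ptyx provably in $T^*$ if and only if it embeds into the value of a closed term over $\mathcal P$. Hence the $\Pi^1_{n+1}$-norm of $T$ is the sum of the closed terms of level $n$.
\end{thmx}

This gives an algebraic description of the consequence relation of $\aca^*$ on all true sentences of second-order arithmetic.

The proofs have three parts. First, we rank the finite descending sequences of a provable dilator, using a form of Ackermann's substitution method \cite{Ac40}; compare Avigad's update procedures \cite{Av02}. Second, we take least ranks, in the spirit of Gentzen's boundedness theorem \cite{Ge43}. The key observation is that a compression of parameters makes the least ranks natural. Third, a Henkin construction removes the axioms. The idea of eliminating a wellordering principle by extracting an embedding from a proof of its premise is due to Arai \cite{Ar20}. The closest earlier embedding results are the boundedness theorems of Girard--Normann \cite{GN85,GN92} and Kechris--Woodin \cite{KW91}. These bound definable families of dilators or ptykes, whereas we need a bound of a prescribed form.

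\section{Preliminaries}

\paragraph{\textbf{Theories}}
We follow Simpson \cite{Si} for subsystems of second-order arithmetic. The theory $\kp$ includes Infinity and the full Foundation schema, and we identify it with its consequences in second-order arithmetic. The formula $\wo(X)$ says that $X$ is a linear order without infinite descending sequences. We allow number and set constants. Thus a $\Sigma^1_1$ hypothesis can be replaced by an arithmetical sentence $\theta$ about a new constant, and finitely many constants can be coded into one.\\

\paragraph{\textbf{Linear orders}}
The order $A\cdot B$ consists of the pairs $(b,a)\in B\times A$, ordered lexicographically. The order $\omega^A$ consists of the finite weakly decreasing sequences in $A$, ordered lexicographically. Provably in $\aca$, sums, products and exponentials of wellorders are wellorders. There are natural embeddings
\begin{equation}\label{eqBasic}
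A\emb\omega^A,\qquad A+A\emb\omega^{A+1},\qquad A\cdot B\emb\omega^{A+B}.
\end{equation}
The first is $a\mapsto\langle a\rangle$. The second sends the two copies of $a$ to $\langle a\rangle$ and $\langle\top,a\rangle$. The third is $(b,a)\mapsto\langle b,a\rangle$.\\

\paragraph{\textbf{Dilators}}
A \emph{pre-dilator} is a functor $D$ on linear orders and embeddings that preserves direct limits and pullbacks. Equivalently, the elements of $D(X)$ have natural finite supports in $X$, and an element lies in the range of $D(g)$ whenever its support lies in the range of $g$. Each element is then uniquely of the form $\sigma(x_1,\dots,x_n)$. Here $x_1<\dots<x_n$ is its support and $\sigma$ belongs to a set $\Tr(D)$ of \emph{terms}. Comparisons depend only on the terms and on the relative order of their arguments. If $Y\subseteq X$, we regard $D(Y)$ as a suborder of $D(X)$.

A \emph{dilator} is a pre-dilator that maps wellorders to wellorders. An \emph{embedding} is a natural transformation. Embeddings preserve supports, and so they act on terms. All our pre-dilators have countably many terms and are identified with their codes. Being a code is an arithmetical property. We refer to \cite{Gi81,Fr20} for these matters.

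We use two further facts. Every $\Pi^1_2$ sentence is equivalent over $\aca$ to ``$D$ is a dilator'' for a recursive $D$ that is provably a pre-dilator \cite{Ca94}. And $\norm T$ is bi-embeddable with the sum, in order type $\omega$, of all provable recursive dilators of $T$ \cite[\S3]{AP}. Every provable dilator embeds into arbitrarily late summands of this sum.

The next lemma is a local form of an observation of Girard.

\begin{lemma}[$\aca$]\label{LemMono}
Let $L$ be a pre-dilator with $\wo(L(\omega+\omega))$. If $g,g':F\to X$ are embeddings with $g\le g'$ pointwise, then $L(g)\le L(g')$ pointwise.
\end{lemma}
\begin{proof}
Let $z\in L(F)$. We may assume that $F$ is finite. Change the values of $g$ to those of $g'$ one at a time, beginning with the largest argument. All intermediate maps are embeddings, so we may assume that $g$ and $g'$ differ at a single point $u$. Choose embeddings $g_i:F\to\omega+\omega$ that agree off $u$ and satisfy $g_i(u)<g_{i+1}(u)$. Each pair $(g_i,g_{i+1})$ has the same order pattern as $(g,g')$. If $L(g)(z)>L(g')(z)$, then the elements $L(g_i)(z)$ form a descending sequence.
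\end{proof}

\paragraph{\textbf{Ptykes}}
Until \S\ref{SectHigher}, a \emph{pre-ptyx} is a functor $P$ from pre-dilators to linear orders with the following property. The elements of $P(D)$ have natural finite supports in $\Tr(D)$, and these satisfy the same range condition as above. Such a functor is determined by its action on pre-dilators with finitely many terms. So it has a code, and being a code is arithmetical. It is a \emph{ptyx} if it maps dilators to wellorders.

For a pre-dilator $D$, let $D(X+\cdot)$ be the pre-dilator $Y\mapsto D(X+Y)$, and put
\[P[D](X)=P(D(X+\cdot)).\]
Then $P[D]$ is a pre-dilator. The support of $p\in P[D](X)$ consists of the elements of $X$ that occur in the finitely many terms of $D(X+\cdot)$ supporting $p$. If $D\emb D'$, then $P[D]\emb P[D']$. If $P$ is a ptyx and $D$ is a dilator, then $P[D]$ is a dilator. All of this is provable in $\aca$.

\section{Functorial boundedness}\label{SectBound}
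The purpose of this section is to turn a provable implication between wellfoundedness statements into an embedding. Define pre-dilators $\Lambda_k$ by
\[\Lambda_0(Y)=\omega^2,\qquad\Lambda_{k+1}(Y)=\omega^{(Y+2)\cdot\Lambda_k(Y)}.\]

\begin{definition}
An \emph{ordered tree} is a tree $\cT$ of finite sequences together with a linear order $Y_s=(\{0,\dots,|s|-1\},\prec_s)$ for each $s\in\cT$. We require that $Y_s$ be a suborder of $Y_{s'}$ whenever $s\subseteq s'$, and that $\prec_s$ be the usual order on the even numbers. An infinite branch $f$ then determines an order $\prec_f$ on $\mathbb N$.

A \emph{$k$-ranking} assigns to each $s\in\cT$ some $h(s)\in\Lambda_k(Y_s)$, so that $h(s')<h(s)$ in $\Lambda_k(Y_{s'})$ whenever $s\subsetneq s'$.
\end{definition}

\begin{lemma}\label{LemRank}
Let $\theta(Z)$ be arithmetical, and let $\cT$ be defined arithmetically from $Z$. Suppose $\aca+\theta$ proves that $\cT$ is an ordered tree and that $\prec_f$ is illfounded for every infinite branch $f$. Then there is $k$ such that $\aca+\theta$ proves that $\cT$ has a $k$-ranking.
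\end{lemma}
\begin{proof}
\emph{Step 1: a finite contradiction.}
Take a \emph{fixed} function symbol for each function that is arithmetically definable from $Z$, provably in $\aca+\theta$. Let $U$ be the set of universal sentences in these symbols that are provable in $\aca+\theta$. The fixed symbols include Skolem functions for all arithmetical formulas. So every model of $U$ satisfies all arithmetical consequences of $\aca+\theta$.

Add a unary symbol $f$ with the universal axiom
\begin{equation}\tag{B}
f(x)\text{ is a node of $\cT$ of length }x,\text{ and }x\le y\to f(x)\subseteq f(y).
\end{equation}
Let $x\prec y$ be the quantifier-free formula which says that $x$ precedes $y$ in the order attached to the node $f(\max(x,y)+1)$. For each quantifier-free formula $\varphi(x,y)$, add a unary symbol $\mu_\varphi$ with the axiom
\begin{equation}\tag{M$_\varphi$}
\varphi(x,y)\to\varphi(\mu_\varphi(y),y)\wedge\neg\,(x\prec\mu_\varphi(y)).
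\end{equation}
Repeat this $\omega$ times, so that $\varphi$ may contain symbols introduced earlier.

The resulting universal theory is inconsistent. Indeed, in a model of it every formula is equivalent to a quantifier-free one. Hence every nonempty definable set has a $\prec$-minimal element. Applied to sets of even numbers, this gives induction. The definable sets therefore form a model of $\aca+\theta$ in which $f$ yields a branch with $\prec_f$ wellfounded, contrary to the hypothesis.

By Herbrand's theorem, finitely many closed instances of the axioms are contradictory. Let $\mu_1,\dots,\mu_k$ include all the $\mu$-symbols involved, listed so that the formula $\varphi_i$ of $\mu_i$ mentions only those $\mu_j$ with $j<i$. Write (M$_i$) for the axiom of $\mu_i$. The instances of $U$ are provable. So $\aca+\theta$ proves that no interpretation of $f,\mu_1,\dots,\mu_k$ satisfies all the remaining instances.

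Fix a procedure that evaluates these instances by a fixed number of successive queries to $f,\mu_1,\dots,\mu_k$. We let it also query $f(x+1)$ for the value $x$ of each closed term that occurs. From now on we reason in $\aca+\theta$.

\emph{Step 2: states.}
An \emph{$i$-state} of length $m$ is a tuple $t=(s,w_1,\dots,w_i)$, where $s\in\cT$ has length $m$ and $w_j\in\mathbb N^m$. It answers the query $f(x)$ by $s{\restriction}x$ for $x\le m$, and the query $\mu_j(x)$ by $w_j(x)$ for $j\le i$ and $x<m$. It \emph{decides} a quantifier-free sentence if it answers all queries needed to evaluate it. Call $t$ \emph{good} if it does not refute an instance of (M$_j$) with $j\le i$ and $x,y<m$. Initial segments of good states are good, and the good $0$-states are the nodes of $\cT$.

By downward induction on $i$, we assign to each good $i$-state $t=(s,\dots)$ a value $h_i(t)\in\Lambda_{k-i}(Y_s)$ that decreases under proper extension. Then $h_0$ is the required ranking.

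\emph{Step 3: the case $i=k$.}
A good $k$-state $t$ of length $m$ cannot answer all queries of our procedure. If it did, it would refute one of the instances. This cannot be an instance of (B), because $s\in\cT$. Nor can it be an instance of some (M$_j$), because its arguments would be below $m$.

Let $q\ge m$ be the argument of the first unanswered query, and let $d$ be the number of queries remaining at that point. Put $h_k(t)=\omega\cdot d+(q-m)$. When $t$ is extended, either $d$ drops or the same query stays unanswered and $q-m$ drops.

\emph{Step 4: from $i+1$ to $i$.}
Let $t=(s,\dots)$ be a good $i$-state of length $m$, and write $Y_s+2=Y_s\cup\{\infty,\infty+1\}$. For $y<m$, let $v_t(y)$ be the $\prec_s$-least $x<m$ such that $t$ decides $\varphi_{i+1}(x,y)$ and makes it true. If there is no such $x$, let $v_t(y)=\infty$. Put $v_t(m)=\infty+1$. Let $w_t\in\mathbb N^m$ agree with $v_t$, except that $\infty$ is replaced by $0$.

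By construction $(t,w_t)$ is a good $(i+1)$-state. So the values
\[a_y(t)=h_{i+1}\big((t,w_t){\restriction}y\big),\qquad y\le m,\]
are strictly decreasing in $y$. Hence
\[h_i(t)=\big\langle(a_0(t),v_t(0)),\dots,(a_m(t),v_t(m))\big\rangle\]
is an element of $\Lambda_{k-i}(Y_s)$.

Let $t'$ be a good extension of $t$ of length $m+1$. Whatever $t$ decides, $t'$ decides in the same way. So $v_{t'}(y)\le v_t(y)$ for all $y\le m$, with strict inequality at $y=m$. Let $y$ be the first place where the inequality is strict. Then $w_{t'}{\restriction}y=w_t{\restriction}y$, so $a_z(t')=a_z(t)$ for all $z\le y$. Thus $h_i(t')$ and $h_i(t)$ first differ at position $y$, where $h_i(t')$ is smaller.
\end{proof}

We now pass from rankings to embeddings. Let $X^\sharp=\omega\cdot(1+X)$. Its elements are pairs $(x,n)$ with $x\in\{\bot\}\cup X$. We identify $x\in X$ with $(x,0)$. If $A\subseteq X$, then $A^\sharp\subseteq X^\sharp$.

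\begin{lemma}[$\aca$]\label{LemCompress}
Let $A\subseteq X$, and let $F$ be finite with $A\subseteq F\subseteq X^\sharp$. There is an embedding $\pi:F\to A^\sharp$ that fixes $A$ and satisfies $\pi(u)\le u$ for all $u\in F$.
\end{lemma}
\begin{proof}
Let $x$ be the greatest element of $\{\bot\}\cup A$ with $(x,0)\le u$. Put $\pi(u)=(x,n)$, where $n$ is the number of elements of $F$ in the interval $[(x,0),u)$.
\end{proof}

\begin{theorem}[Functorial boundedness]\label{ThmBound}
Let $\theta(Z)$ be arithmetical, and let $B$ and $G$ be defined arithmetically from $Z$. Suppose $\aca+\theta$ proves that $B$ and $G$ are pre-dilators, and that
\[\wo(G(X))\to\wo(B(X))\quad\text{for all linear orders }X.\]
Then there is $k$ such that, for $L(X)=\Lambda_k(\omega+G(X))$,
\[\aca+\theta+\wo(L(\omega^2))\vdash\text{``$B$ embeds into $X\mapsto L(X^\sharp)$.''}\]
\end{theorem}
\begin{proof}
\emph{Step 1: a natural ranking.}
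A \emph{diagram} $s$ of length $m$ consists of a finite linear order $C_s$ and a sequence $b_0>\dots>b_{m-1}$ in $B(C_s)$ whose supports cover $C_s$. We require the points of $C_s$ to be named canonically. That is, the $j$th argument of $b_i$ is the number $\langle i,j\rangle\ge i$, unless it has already occurred in an earlier entry. Every finite descending sequence $\bar b$ in any $B(X)$ is the image of a unique diagram $s$ under a unique embedding $\iota:C_s\to X$.

The diagrams form a tree $\cT$. An infinite branch $f$ gives a linear order $C_f$ and a descending sequence in $B(C_f)$. So $G(C_f)$ is illfounded.

Code the elements of $G(C_s)$ by numbers that are at least as large as the points in their supports. Whether a number $n<|s|$ is such a code is then not affected by extending $s$. Define $Y_s$ as follows. The numbers $2n+1<|s|$ with $n$ a code are ordered as in $G(C_s)$. They lie above all other numbers, which keep their usual order. This makes $\cT$ an ordered tree, with ${\prec_f}\cong\omega+G(C_f)$. Moreover, the orders $Y_s$ embed into $\omega+G(C_s)$ compatibly with extension.

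By Lemma \ref{LemRank} there is a $k$-ranking $h$, and we may regard $h(s)$ as an element of $L(C_s)$. For $\bar b$, $s$ and $\iota$ as above, put $h(\bar b)=L(\iota)(h(s))\in L(X)$. Then:
\begin{enumerate}
\item[(a)] $h(B(g)\bar b)=L(g)(h(\bar b))$ for every embedding $g$;
\item[(b)] $h(\bar b')<h(\bar b)$ whenever $\bar b'$ properly extends $\bar b$.
\end{enumerate}

\emph{Step 2: least ranks.}
Assume $\wo(L(\omega^2))$. Then $L(A^\sharp)$ is a wellorder for each finite $A$, and Lemma \ref{LemMono} applies to $L$. For $y\in B(X)$ with support $A$, define
\[r(y)=\min\{h(\bar b):\bar b\text{ is descending in }B(A^\sharp)\text{ and ends with }y\}.\]
This is an element of $L(A^\sharp)\subseteq L(X^\sharp)$. The definition is arithmetical and refers only to $A$ and $y$. So $r$ is natural, by (a).

It remains to see that $r$ preserves the order. Let $y'<y$ have supports $A'$ and $A$, and let $\bar b$ attain the minimum for $y$. Let $\bar b'$ be $\bar b$ followed by $y'$, and let $F\subseteq X^\sharp$ be the union of the supports of $\bar b'$. By Lemma \ref{LemCompress}, choose $\pi:F\to(A')^\sharp$ that fixes $A'$ and moves no point upwards. Then $B(\pi)\bar b'$ is descending in $B((A')^\sharp)$ and still ends with $y'$. By (a), Lemma \ref{LemMono} and (b),
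\[r(y')\le h(B(\pi)\bar b')=L(\pi)(h(\bar b'))\le h(\bar b')<h(\bar b)=r(y).\qedhere\]
\end{proof}

\section{The $\Pi^1_2$ consequences of a ptyx}\label{SectMain}
In this section we prove Theorem \ref{thmA}. Fix a recursive pre-ptyx $P$.

\begin{definition}
Let $\cC(P)$ be the least class of pre-dilators that contains the identity and the constants $0$, $1$ and $\omega$, and is closed under sum, product, composition, $F\mapsto\omega^F$ and $F\mapsto P[F]$.
\end{definition}

We regard the members of $\cC(P)$ as given by their definitions. Each of them is a dilator provably in $\aca+{}$``$P$ is a ptyx.'' The class contains all $\Lambda_k$ and all $P_k$.

\begin{lemma}\label{LemCofinal}
For each $F\in\cC(P)$ there is $k$ such that $F\emb P_k$, provably in $\aca+{}$``$P$ is a pre-ptyx.''
\end{lemma}
\begin{proof}
The identity and the constants embed into $P_0$. By induction, $P_k\emb P_k\circ P_k\emb P_{k+1}$. Suppose $F,G\emb P_k$. Then $F\circ G$, $\omega^F$ and $P[F]$ embed into $P_{k+1}$. We have $P_k+1\emb P_0\circ P_k\emb P_k\circ P_k$. So \eqref{eqBasic} gives $F+G\emb\omega^{P_k+1}\emb P_{k+1}$, and then $F\cdot G\emb\omega^{F+G}\emb P_{k+2}$.
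\end{proof}

A \emph{condition} is a pair $(\theta,A)$. Here $\theta$ is an arithmetical sentence with constants, and $A$ is defined arithmetically from constants. We require $\aca+\theta$ to prove that $P$ is a pre-ptyx and that $A$ is a linear order. The condition is \emph{safe} if the theory
\[S(\theta,A)=\aca+\theta+\{\wo(F(A)):F\in\cC(P)\}\]
is consistent. Since $\cC(P)$ is closed under sums, an unsafe condition has a single $F\in\cC(P)$ with $\aca+\theta\vdash\neg\wo(F(A))$.

\begin{lemma}\label{LemStep}
Let $(\theta,A)$ be safe, and suppose $\aca+\theta$ proves that the constant $B$ is a pre-dilator. Let $\theta'$ be the conjunction of $\theta$ with ``$C$ is a linear order and $f$ is a descending sequence in $B(C)$,'' where $C$ and $f$ are new constants. Then one of $(\theta',A+C)$ and $(\theta,A+P(B))$ is safe.
\end{lemma}
\begin{proof}
Suppose the first is unsafe. Since $C$ and $f$ are new, there is $F\in\cC(P)$ such that $\aca+\theta$ proves
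\[\wo(F(A+X))\to\wo(B(X))\quad\text{for all linear orders }X.\]
Apply Theorem \ref{ThmBound} to $G=F(A+\cdot)$. The resulting $L$ has the form $H(A+\cdot)$, where $H=\Lambda_k\circ(\omega+F)\in\cC(P)$. The sentence $\wo(H(A+\omega^2))$ belongs to $S(\theta,A)$. So this theory proves that $B$ embeds into $X\mapsto H(A+X^\sharp)$.

Put $K(X)=H(\omega\cdot X)$. The embedding $A+X^\sharp\emb\omega\cdot(A+1+X)$ is natural in $X$. Hence $S(\theta,A)$ proves $B\emb K(A+1+\cdot)$, and therefore
\[P(B)\emb P[K](A+1).\]
For each $F'\in\cC(P)$, it follows that $F'(A+P(B))$ embeds into $F'(A+P[K](A+1))$. The latter is the value at $A$ of a member of $\cC(P)$. Thus $S(\theta,A)$ proves every axiom of $S(\theta,A+P(B))$, which is therefore consistent.
\end{proof}

\begin{lemma}\label{LemModel}
If $(\theta,A)$ is safe, then $\aca+\theta+\wo(A)+{}$``$P$ is a ptyx'' is consistent.
\end{lemma}
\begin{proof}
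Add countably many number and set constants. We build safe conditions $(\theta_n,A_n)$, starting from $(\theta,A)$, such that $\theta_{n+1}$ implies $\theta_n$ and $A_n$ is an initial summand of $A_{n+1}$. We carry out the following tasks for all arithmetical $\psi$ and all set constants $B$:
\begin{enumerate}
\item if $\psi$ is a sentence, add $\psi$ or $\neg\psi$;
\item add $\exists x\,\psi(x)\to\psi(c)$ for a new constant $c$;
\item add $\forall x\,(x\in W\leftrightarrow\psi(x))$ for a new constant $W$;
\item if ``$B$ is a pre-dilator'' has been added, apply Lemma \ref{LemStep} to $B$.
\end{enumerate}
The first three tasks can be done safely, as in the completeness theorem. The third uses arithmetical comprehension.

Let $M$ be the term model, whose sets are given by the set constants. It satisfies exactly the arithmetical sentences that follow from $\aca$ and some $\theta_n$. Together with (3), this shows that $M\models\aca+\theta$.

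Each $A_n$ is wellfounded in $M$. Otherwise some $\theta_m$ with $m\ge n$ would say that a particular constant is a descending sequence in $A_n$. This contradicts the consistency of $\aca+\theta_m+\wo(A_m)$.

Finally, let $B$ be a dilator in $M$. The first alternative of Lemma \ref{LemStep} cannot have been chosen for $B$, since it makes $C$ wellfounded and $B(C)$ illfounded in $M$. So $P(B)$ is a summand of some $A_n$, and it is wellfounded in $M$.
\end{proof}

The next theorem needs no soundness assumption.

\begin{theorem}\label{ThmElim}
Let $D$ be recursive. Let $\sigma$ be a $\Sigma^1_1$ sentence which implies over $\aca$ that $P$ is a pre-ptyx and $D$ is a pre-dilator. Suppose
\[\aca+\sigma+\text{``$P$ is a ptyx''}\vdash\text{``$D$ is a dilator.''}\]
Then there is $k$ such that $\aca+\sigma+\wo(P_k(0))\vdash D\emb P_k$.
\end{theorem}
\begin{proof}
Replace $\sigma$ by an arithmetical sentence $\theta$ about a new constant. Let $\theta'$ add that $C$ is a linear order and that $f$ is a descending sequence in $D(C)$. By Lemma \ref{LemModel}, the condition $(\theta',C)$ is unsafe. So for some $F\in\cC(P)$, the theory $\aca+\theta$ proves $\wo(F(X))\to\wo(D(X))$ for all linear orders $X$.

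Theorem \ref{ThmBound} gives $L\in\cC(P)$ such that $\aca+\theta+\wo(L(\omega^2))$ proves that $D$ embeds into $X\mapsto L(X^\sharp)$. This pre-dilator and the constant $L(\omega^2)$ both belong to $\cC(P)$. By Lemma \ref{LemCofinal}, both embed provably into some $P_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume (1). Then Theorem \ref{ThmElim} applies with a true sentence $\sigma$. Since $P$ is a ptyx, $\wo(P_k(0))$ is also true, and so $D\emb P_k$. Conversely, if $D\emb P_k$, then this is a true $\Sigma^1_1$ sentence, and $T$ proves that $P_k$ is a dilator.

Thus every provable dilator of $T$ embeds into $P_k$ for all large $k$, and every $P_k$ is provable. Hence the two sums embed into one another. Applying the equivalence to constant dilators gives the value of $|T|_{\Pi^1_1}$.
\end{proof}

\begin{corollary}\label{CorCons}
Suppose $\aca$ proves that $P$ is a pre-ptyx. Then $\aca+{}$``$P$ is a ptyx'' has the same $\Pi^1_2$ theorems as $\aca+\{\text{``$P_k$ is a dilator''}:k\in\mathbb N\}$.
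\end{corollary}
\begin{proof}
Write a given $\Pi^1_2$ theorem as ``$D$ is a dilator,'' and apply Theorem \ref{ThmElim} with $\sigma$ trivial.
\end{proof}

\begin{corollary}\label{CorDil}
Let $E$ be a recursive dilator and let $T=\aca+{}$``$E$ is a dilator.'' A recursive pre-dilator is a dilator provably in $T^*$ if and only if it embeds into some $\widehat E^{\,k}$. Hence $\norm T\equiv E^\infty$.
\end{corollary}
\begin{proof}
Let $P(D)=E(D(0))$. By considering constant dilators, we see in $\aca$ that $P$ is a ptyx if and only if $E$ is a dilator. Moreover, $P[F]=E\circ F$.

The pre-dilators that embed into some $\widehat E^{\,k}$ include $E$, the identity, $X\mapsto\omega^X$ and the constant $\omega$. They are closed under composition. By \eqref{eqBasic}, they are closed under sums and products. So they include $\cC(P)$. Conversely, each $\widehat E^{\,k}$ belongs to $\cC(P)$. Now apply Theorem \ref{thmA} and Lemma \ref{LemCofinal}.
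\end{proof}

\section{The dilators that are norms}\label{SectSpectrum}
Throughout this section, $S$ and $T$ are $\Pi^1_2$-sound, recursively enumerable extensions of $\aca$. We take $\norm T$ to be the sum of the provable dilators of $T$. Elements of $N(0)$ are called \emph{constants} of $N$.

\begin{lemma}\label{LemBelow}
The following are equivalent for a recursive pre-dilator $D$:
\begin{enumerate}
\item $D+1\emb\norm T$;
\item $D$ embeds into a provable dilator of $T$;
\item $T^*$ proves that $D$ is a dilator.
\end{enumerate}
The first two are equivalent for arbitrary $D$.
\end{lemma}
\begin{proof}
If (1) holds, then $D$ embeds into a finite partial sum of $\norm T$, which is provable. If (2) holds, then so does (1), because infinitely many summands have constants. Clearly (2) implies (3).

Suppose $T+\sigma$ proves that $D$ is a dilator, where $\sigma$ is a true $\Sigma^1_1$ sentence. The implication from $\sigma$ to ``$D$ is a dilator'' is $\Pi^1_2$. So it is equivalent over $\aca$ to ``$E$ is a dilator'' for some recursive $E$. Then $E$ is a provable dilator of $T$, and it is a dilator by soundness. By Corollary \ref{CorDil}, $D$ embeds into some $\widehat E^{\,k}$, which is a provable dilator of $T$.
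\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We begin with (2). If $\norm S\emb\norm T$, then $D+1\emb\norm T$ for each provable dilator $D$ of $S$. By Lemma \ref{LemBelow}, $T^*$ proves every $\Pi^1_2$ theorem of $S$. Conversely, suppose that it does. By the same lemma, each summand of $\norm S$ embeds into arbitrarily late summands of $\norm T$. So $\norm S\emb\norm T$.

For (1), suppose first that $N\equiv M=\norm T$. By Lemma \ref{LemBelow}, $N$ satisfies the second clause of Definition \ref{DefEps}. The constants of $M$ are unbounded in each $M(X)$. Suppose that some element of $N(X)$ lies below no constant of $N$, where we may take $X$ finite. This element lies above the image of $M(X)$, so
\[M(X)+1\emb N(X)\emb M(X).\]
This is impossible, because $M(X)$ is a wellorder. Hence $N$ is an $\varepsilon$-dilator.

Now let $N$ be a recursive $\varepsilon$-dilator. For $c\in N(0)$, let $N_c(X)$ be the part of $N(X)$ below $c$. These are uniformly recursive dilators, and $N_c+1\emb N$. Let
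\[T=\aca+\{\text{``$N_c$ is a dilator''}:c\in N(0)\}.\]
Choose constants $c_0<c_1<\cdots$ cofinal in $N(0)$. They divide $N$ into a sum of intervals, and the $i$th interval embeds into $N_{c_i}$. Thus $N\emb\norm T$.

Let $D$ be a provable dilator of $T$. Then $D$ is provable in $\aca^*$ from a single axiom ``$N_c$ is a dilator.'' By Corollary \ref{CorDil}, $D\emb\widehat{N_c}^{\,k}$ for some $k$. The closure conditions on $N$ now give $D+1\emb N$.

Given any constant $d$, closure under sums gives an embedding of $N_d+1+D+1$ into $N$. It maps the first displayed $1$ to a constant $d'$. Since $N(0)$ is a wellorder and $N_d(0)$ is mapped below $d'$, we have $d'\ge d$. So $D$ embeds into $N$ between $d$ and some larger constant. Treating the provable dilators one after another, we obtain $\norm T\emb N$.
\end{proof}

\section{The norms of particular theories}\label{SectExamples}
We use the following published results. The first three equivalences and the fourth hold over $\aca$.
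\begin{enumerate}
\item[(i)] $\acap$ is equivalent to ``$\varepsilon$ is a dilator'' \cite{MM11,AR09}.
\item[(ii)] $\atr$ is equivalent to ``$V$ is a dilator'' (Friedman; see \cite{MM11,RW11}).
\item[(iii)] For a recursive ordinal $\alpha$, the theory $\Pi^0_{\omega^\alpha}\text{-}\mathsf{CA}_0$ is equivalent to ``$\varphi_\alpha$ is a dilator'' \cite{MM11}. This theory asserts that $\omega^\alpha$ is a wellorder and that every set has an $\omega^\alpha$th Turing jump.
\item[(iv)] $\pica$ is equivalent to ``$\vartheta(D)$ is a wellorder for every dilator $D$'' \cite{Fr19,Fr20}.
\item[(v)] $\Sigma^1_1\text{-}\mathsf{AC}_0$ and $\Sigma^1_2\text{-}\mathsf{AC}_0$ are $\Pi^1_2$-conservative over $\aca$ and $\pica$, respectively \cite[\S IX.4]{Si}.
\item[(vi)] $|\kp|_{\Pi^1_1}=\eta$. Moreover, $\kp$ proves transfinite induction for all formulas along each standard notation below $\eta$ \cite{Ja82,Po09}.
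\end{enumerate}
The orders $\varepsilon(X)$, $V(X)$ and $\varphi_\alpha(X)$ are the usual term systems. They are pre-dilators, and the support of a term is the set of elements of $X$ that occur in it.

The elements of $\vartheta(D)$ are expressions $\vartheta\sigma(s_1,\dots,s_n)$, with $\sigma\in\Tr(D)$ and $s_1<\dots<s_n$ in $\vartheta(D)$. For $y,z\in D(\vartheta(D))$, we have $\vartheta y<\vartheta z$ in exactly two cases:
\begin{itemize}
\item $y<z$ and all arguments of $y$ are below $\vartheta z$;
\item $\vartheta y$ is less than or equal to some argument of $z$.
\end{itemize}
A comparison involves only the terms of $D$ that occur in the two expressions. So $\vartheta$ is a pre-ptyx, provably in $\aca$.

Only $\kp$ needs a further argument. The next lemma may be folklore. Its proof rests on a form of Ville's truncation lemma (see \cite{Ba75}).

\begin{lemma}\label{LemKP}
Every $\Pi^1_2$ theorem of $\kp$ is provable in $(\Pi^0_{\omega^\gamma}\text{-}\mathsf{CA}_0)^*$ for some $\gamma<\eta$.
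\end{lemma}
\begin{proof}
Suppose $\kp\vdash\forall X\exists Y\,\psi(X,Y)$, with $\psi$ arithmetical. Let $b$ be a linear order with a least element $0$ in which every element has a successor. A \emph{hierarchy over $X$ along $b$} is a countable extensional structure $M$ that is the union of an increasing family of transitive parts $M_i$, for $i\in b$, such that:
\begin{enumerate}
\item $M_0$ is a copy of $(\omega+1)\cup\{X\}$;
\item the elements of $M_{i+1}$ represent exactly the subsets of $M_i$ that are definable over $M_i$ with parameters;
\item $M_i=\bigcup_{j<i}M_j$ if $i$ is neither $0$ nor a successor;
\item every nonempty subset of $b$ that is definable from $M$, $b$ and the family $(M_i)$ has a least element.
\end{enumerate}
Call the hierarchy \emph{bad} if no $Y$ represented in it satisfies $\psi(X,Y)$. We include the satisfaction relation and the isomorphism from (1) in the data, so that being a bad hierarchy is arithmetical.

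We claim that $\kp$ proves that there is no bad hierarchy along an illfounded order. Reason in $\kp$, and suppose that $M$ is one. Let $I$ be the class of those $i\in b$ whose predecessors are isomorphic to an ordinal. It is an initial segment of $b$, and it is proper because $b$ is illfounded. By $\Sigma$-collection, $i\in I$ whenever all $j<i$ lie in $I$. So $I$ is closed under successors, and $b\setminus I$ has no least element.

By $\Sigma$-recursion, $\bigcup_{i\in I}M_i$ collapses onto a transitive class $W$ that contains $\omega$ and $X$. By (2), $W$ satisfies Pairing, Union and $\Delta_0$-Separation. As a transitive class, it satisfies Extensionality and each instance of Foundation.

For $\Delta_0$-Collection, suppose $W\models\forall u\in a\,\exists v\,\chi(u,v)$. Consider those $j\in b$ for which $M_j$ contains a witness $v$ for each $u\in a$. They include all $j\notin I$, and by (4) there is a least one. This least one must lie in $I$, so the witnesses are collected in a set of $W$. Thus $W$ satisfies each axiom of $\kp$, and it contains some $Y$ with $\psi(X,Y)$. This contradicts badness and proves the claim.

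After adding Skolem functions, being a bad hierarchy becomes a $\Pi^0_1$ property of a function $d$. Form the recursive tree of pairs $(u,p)$ of finite sequences of the same length such that $u$ refutes neither this property nor the assertion that $p$ is descending in $b$. By the claim, $\kp$ proves that the tree is wellfounded. By (vi), its Kleene--Brouwer order embeds into some standard notation $\alpha<\eta$. The existence of this embedding is a true $\Sigma^1_1$ sentence $\sigma$.

Let $b=\omega^{\alpha+1}$, and choose $\gamma<\eta$ with $\omega\cdot(b+1)<\omega^\gamma$. Reason in $\Pi^0_{\omega^\gamma}\text{-}\mathsf{CA}_0+\sigma$, and suppose that no $Y$ satisfies $\psi(X,Y)$. The usual construction of $L_b(X)$ uses $\omega$ jumps for each level (cf.\ \cite[\S VII.4]{Si}). It yields a hierarchy over $X$ along $b$, which is bad. Let $d$ code it.

Each finite descending sequence $p$ in $b$ gives a node $(d{\restriction}|p|,p)$ of the tree, and hence a value in $\alpha$. This value decreases when $p$ is extended. Send $i\in b$ to the least value of a sequence that ends with $i$. This embeds the wellorder $b$ into $\alpha<b$, which is impossible.
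\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The norms of $\aca$, $\acap$ and $\atr$ follow from Corollary \ref{CorDil}, using (i) and (ii). The norm of $\pica$ follows from Theorem \ref{thmA} and (iv). The two choice principles are covered by (v).

By Lemma \ref{LemKP}, (iii) and Corollary \ref{CorDil}, every provable dilator of $\kp$ embeds into an iterate of $\widehat{\varphi_\gamma}$ for some $\gamma<\eta$. Renaming the constants of the term system embeds $\varphi_\gamma$ into $\varphi_{\alpha_k}$ whenever $\gamma\le\alpha_k$. So the dilator embeds into $\widehat{\varphi_{\alpha_k}}^{\,k}$ for all large $k$.

Conversely, by (vi) and $\Sigma$-collection, $\kp$ proves $\Pi^0_{\omega^{\alpha_k}}\text{-}\mathsf{CA}_0$. By (iii), each $\widehat{\varphi_{\alpha_k}}^{\,k}$ is therefore a provable dilator of $\kp$.

In each line of the table, the value at $\alpha$ is the least $\varepsilon$-number above $\alpha$ that is closed under the provable dilators. This gives the last column.
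\end{proof}

By (iv) and Corollary \ref{CorCons}, the sentences ``$\vartheta_k$ is a dilator'' axiomatize the $\Pi^1_2$ theorems of $\pica$ over $\aca$, as stated in the introduction.

\section{Ptykes of all levels}\label{SectHigher}
In this section we prove Theorem \ref{thmD}. The new task is to find an analog of $X^\sharp$ for which Lemma \ref{LemCompress} holds. The level $n$ is always a fixed natural number, and the constructions and lemmas are carried out in $\aca$.

\subsection{Definitions}
There is a single $(-1)$-pre-ptyx, the empty one, and it counts as a ptyx. For $n\ge0$, an \emph{$n$-pre-ptyx} $P$ consists of:
\begin{itemize}
\item a countable set $\Tr(P)$ of terms;
\item a finite $(n-1)$-pre-ptyx $A_\sigma$ for each term $\sigma$, called its \emph{shape} and taken from a fixed list of representatives;
\item for each $(n-1)$-pre-ptyx $C$, a linear order on
\[P(C)=\{\sigma(e):\sigma\in\Tr(P)\text{ and }e:A_\sigma\to C\text{ is an embedding}\}.\]
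\end{itemize}
We impose two requirements. The orders are \emph{invariant}: the map $\sigma(e)\mapsto\sigma(g\circ e)$ preserves the order for every embedding $g$. And they are \emph{monotone}: $e\le e'$ implies $\sigma(e)\le\sigma(e')$.

Here \emph{finite} means having finitely many terms, and the \emph{support} of $\sigma(e)$ is the range of $e$. An \emph{embedding} $g:P\to Q$ is a shape preserving map on terms such that $\sigma(e)\mapsto g(\sigma)(e)$ preserves the order. We write $g\le g'$ if $g(\sigma)(\mathrm{id})\le g'(\sigma)(\mathrm{id})$ in $Q(A_\sigma)$ for all $\sigma$. Any set of terms of $P$ determines a sub-pre-ptyx. We call $P$ a \emph{ptyx} if $P(C)$ is a wellorder for every $(n-1)$-ptyx $C$.

The ptykes of levels $0$ and $1$ are the wellorders and the dilators. In general we obtain Girard's countable ptykes of pure type \cite{GR85}, with monotonicity built into the definition. The usual Kleene--Brouwer construction writes each $\Pi^1_{n+1}$ sentence as ``$P$ is a ptyx'' for a recursive $n$-pre-ptyx $P$ \cite{GR85,Ca94}. The $\Pi^1_{n+1}$-norm of a theory is the sum of its provable recursive $n$-ptykes.

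By induction on $n$, a finite pre-ptyx has a finite description, and only finitely many pre-ptykes are covered by copies of finitely many given finite ones. So being a pre-ptyx is arithmetical. For the same reason, the constructions below are effective.

We also show by induction that the finite $n$-pre-ptykes have the amalgamation property. They then have a Fra\"iss\'e limit $\U_n$, into which every $n$-pre-ptyx embeds. Write $\U=\U_{n-1}$, with $\U_{-1}$ empty. To specify an $n$-pre-ptyx $P$, it suffices to give a monotone linear order on $P(\U)$ that is invariant under the automorphisms of $\U$. Suppose $A'$ and $A''$ have common part $A$. Put $z'\in A'(\U)\setminus A(\U)$ below $z''\in A''(\U)\setminus A(\U)$ if and only if every element of $A(\U)$ below $z'$ is below $z''$. This defines an amalgam.

\subsection{Completion}
Let $W_n$ be a sum, in order type $\omega$, of finite $n$-pre-ptykes in which each one occurs infinitely often. Let $C$ be an $n$-pre-ptyx and $\U=\U_{n-1}$.

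A \emph{cut function} of shape $a$ assigns to each embedding $e:a\to\U$ an initial segment $c(e)$ of $C(\U)$, subject to three conditions:
\begin{enumerate}
\item it commutes with the automorphisms of $\U$;
\item $e\le e'$ implies $c(e)\subseteq c(e')$;
\item it is \emph{generated} by some finite $A\subseteq C$, meaning that each $c(e)$ is the downward closure of $c(e)\cap A(\U)$.
\end{enumerate}
By homogeneity, two cut functions that agree at one argument are equal. The set $c(e)\cap A(\U)$ is a union of finitely many orbits over the range of $e$, so $c$ has a finite description.

\begin{definition}
The pre-ptyx $C^\sharp$ has the terms of $C$, together with a new term $(c,w)$ for each $w\in\Tr(W_n)$ and each cut function $c$ of the same shape as $w$. An element $z\in C(\U)$ lies below $(c,w)(e)$ if and only if $z\in c(e)$. Two new elements $(c,w)(e)$ and $(c',w')(e')$ are compared first by inclusion between $c(e)$ and $c'(e')$. If these are equal, they are compared as $w(e)$ and $w'(e')$ in $W_n(\U)$.
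\end{definition}

This order is linear, invariant and monotone. An embedding $g:C\to C'$ induces an embedding $g^\sharp$, which replaces each cut by the downward closure of its image. If $g\le g'$, then $g^\sharp\le g'^\sharp$. For $A\subseteq C$, we identify $A^\sharp$ with its image in $C^\sharp$. For $n=0$ we recover $\omega\cdot(1+C)$, and for $n=-1$ we put $C^\sharp=W_n=\emptyset$.

\begin{lemma}\label{LemCompressN}
Let $A\subseteq C$, and let $F$ be finite with $A\subseteq F\subseteq C^\sharp$. There is an embedding $\pi:F\to A^\sharp$ that fixes $A$ and is $\le$ the inclusion of $F$ into $C^\sharp$.
\end{lemma}
\begin{proof}
For a term $\tau\in F\setminus A$, let $c_\tau(e)$ be the downward closure in $C(\U)$ of the set $\{u\in A(\U):u<\tau(e)\}$. This is a cut function generated by $A$. Call $\tau$ \emph{low} if it belongs to $A^\sharp$, that is, if $\tau=(c_\tau,w)$ for some $w$.

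If $\tau$ is not low, then $\tau(e)$ lies above all new elements with cut $c_\tau(e)$. Indeed, if $\tau\in C$, then $\tau(e)\notin c_\tau(e)$. And if $\tau=(c,w)$, then $c\ne c_\tau$, so that $c(e)\supsetneq c_\tau(e)$.

Choose an embedding $\tau\mapsto w_\tau$ of $F$ into a summand of $W_n$ that lies above the second coordinates of all low terms of $F$. Let $\pi$ fix $A$ and the low terms, and put $\pi(\tau)=(c_\tau,w_\tau)$ for all other terms. By the preceding paragraph, $\pi$ is $\le$ the inclusion.

The elements $\tau(e)$ and $\pi(\tau)(e)$ have the same position relative to $A(\U)$. So it remains to compare two elements $\tau(e)$ and $\tau'(e')$ outside $A(\U)$ with $c_\tau(e)=c_{\tau'}(e')$. If both terms are low, nothing changes. If neither is low, their images are compared as $w_\tau(e)$ and $w_{\tau'}(e')$, which gives the order of $F$. If only $\tau$ is low, then $\tau(e)$ is the smaller element both before and after applying $\pi$.
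\end{proof}

Taking $C=F$, we see in particular that every finite extension of $A$ embeds into $A^\sharp$ over $A$.

\begin{lemma}\label{LemSharp}
Every finite $n$-pre-ptyx is a ptyx, and so is $W_n$. If $C$ is an $n$-ptyx, then so is $C^\sharp$.
\end{lemma}
\begin{proof}
We use induction on $n$. Let $Y$ be an $(n-1)$-ptyx, and let $F$ be finite. A descending sequence in $F(Y)$ has a subsequence $\sigma(e_0)>\sigma(e_1)>\cdots$ with a single term $\sigma$. Each $e_i$ is given by the finitely many elements $e_i(\rho)(\mathrm{id})\in Y(A_\rho)$, for $\rho\in\Tr(A_\sigma)$. The orders $Y(A_\rho)$ are wellorders by the induction hypothesis. By Ramsey's theorem for pairs, there are $i<j$ with $e_i\le e_j$. This contradicts monotonicity. So $F$ is a ptyx, and hence so is $W_n$.

Now suppose that $C^\sharp(Y)$ has a descending sequence. Regard $Y^\sharp$ as a part of $\U$. Since $C(Y)$ and $W_n(Y)$ are wellorders, we may pass to a subsequence of new elements whose cuts satisfy $c_0\supsetneq c_1\supsetneq\cdots$. Choose $z_i\in c_i\setminus c_{i+1}$, and let $A_i\subseteq Y$ be the union of the supports of the $i$th and $(i+1)$st entries.

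By the remark after Lemma \ref{LemCompressN}, some automorphism of $\U$ fixes $A_i$ and moves the support of $z_i$ into $A_i^\sharp$. It preserves $c_i$ and $c_{i+1}$, so we may assume that $z_i\in C(Y^\sharp)$. Then $z_0>z_1>\cdots$. But $Y^\sharp$ is a ptyx by the induction hypothesis, a contradiction.
\end{proof}

A cut function need not have a least generating set, so $C\mapsto L(C^\sharp)$ need not be a pre-ptyx. We repair this by recording a support.

\begin{definition}
Let $L$ be an $(n+1)$-pre-ptyx. The terms of $L^\natural$ are the pairs $(A,\ell)$, where $A$ is a finite $n$-pre-ptyx from the fixed list and $\ell\in L(A^\sharp)$. The shape of $(A,\ell)$ is $A$. The elements $(A,\ell)(e)$ of $L^\natural(C)$ are compared:
\begin{enumerate}
\item first by $L(e^\sharp)(\ell)\in L(C^\sharp)$;
\item then by the position of $A$ in the list;
\item then lexicographically by the tuple $(e(\rho)(\mathrm{id}))_{\rho\in\Tr(A)}$.
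\end{enumerate}
For $L$ of level $0$, put $L^\natural=L$.
\end{definition}

This is again an $(n+1)$-pre-ptyx. By Lemma \ref{LemSharp}, it is a ptyx if $L$ is one.

\begin{theorem}\label{ThmBoundN}
Let $\theta(Z)$ be arithmetical, and let $B$ and $G$ be defined arithmetically from $Z$. Suppose $\aca+\theta$ proves that they are $n$-pre-ptykes and that $\wo(G(C))\to\wo(B(C))$ for all $(n-1)$-pre-ptykes $C$. Then there is $k$ such that, for $L(C)=\Lambda_k(\omega+G(C))$,
\[\aca+\theta+\wo(L^\natural(W_{n-1}))\vdash B\emb L^\natural.\]
\end{theorem}
\begin{proof}
Step 1 of the proof of Theorem \ref{ThmBound} applies with finite $(n-1)$-pre-ptykes as the structures $C_s$. The $j$th argument of $\sigma(e)$ is now the image under $e$ of the $j$th term of $A_\sigma$. We obtain a map $h$ with properties (a) and (b).

For each finite $A$, the order $L(A^\sharp)$ embeds into $L^\natural(W_{n-1})$, so it is a wellorder. For $\sigma\in\Tr(B)$, let $r(\sigma)\in L(A_\sigma^\sharp)$ be the least value of $h$ on a descending sequence in $B(A_\sigma^\sharp)$ that ends with $\sigma(\mathrm{id})$. We claim that $\sigma\mapsto(A_\sigma,r(\sigma))$ is an embedding of $B$ into $L^\natural$.

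Let $\sigma'(e')<\sigma(e)$ in $B(C)$. Transport a sequence attaining $r(\sigma)$ along $e^\sharp$, and append $\sigma'(e')$ to obtain $\bar b'$. Apply Lemma \ref{LemCompressN} to the range of $e'$ and the union of the supports of $\bar b'$, obtaining $\pi$. Since $L$ is monotone,
\[L(e'^\sharp)(r(\sigma'))\le h(B(\pi)\bar b')\le h(\bar b')<L(e^\sharp)(r(\sigma)).\qedhere\]
\end{proof}

\subsection{Terms}
The \emph{terms over $\mathcal P$} are generated by the following rules.
\begin{enumerate}
\item Variables of each level $n\ge0$, the members of $\mathcal P$, and each $W_n$ are terms of their own level.
\item The orders $1$ and $\omega$ are terms of level $0$. So are $s+t$, $s\cdot t$ and $\omega^t$, if $s$ and $t$ have level $0$.
\item If $t$ has level $n+1$ and $s$ has level $n$, then $t(s)$ has level $0$.
\item If $t$ has level $0$ and $x$ is a variable of level $n$, then $\lambda x.t$ has level $n+1$.
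\item If $t$ is a term, then $t^\natural$ is a term of the same level.
\end{enumerate}
These are interpreted in the evident way, much as in P\"appinghaus's model of G\"odel's $T$ \cite{Pa89}.

By induction on terms, the value of a term is a pre-ptyx that depends functorially and monotonically on its variables, with finite supports. In clause (3), the support of $\sigma(e)$ is the union of the supports of $\sigma$ and of the terms in the range of $e$. In clause (4), the terms of shape $A$ are the elements of the value at $x=A$ whose support in $x$ is all of $A$. In clause (5), the support of $(A,\ell)$ is that of the term occurring in $\ell$. By the same induction and Lemma \ref{LemSharp}, $\aca$ proves of each term that its value is a ptyx if its variables and constants are.

\begin{proof}[Proof of Theorem \ref{thmD}]
The last remark shows that whatever embeds into a closed term is a ptyx provably in $T^*$. For the converse we may assume that $\mathcal P$ is finite, and we adapt \S\ref{SectMain}.

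A condition is now a pair $(\theta,\bar H)$. Here $\bar H$ is a finite list of arithmetically defined objects that includes $\mathcal P$, and $\aca+\theta$ proves that they are pre-ptykes. The condition is safe if
\[S(\theta,\bar H)=\aca+\theta+\{\wo(t(\bar H)):t\text{ is a term of level }0\}\]
is consistent.

Let $(\theta,\bar H)$ be safe, let $H_i$ have level $n+1$, and suppose $\theta$ says that $B$ is an $n$-pre-ptyx. We claim that one of the following two extensions is safe:
\begin{enumerate}
\item[($\alpha$)] add to $\theta$ that $C$ is an $(n-1)$-pre-ptyx and that $f$ is a descending sequence in $B(C)$, where $C$ and $f$ are new, and append $C$ to $\bar H$ if $n>0$;
\item[($\beta$)] append the linear order $H_i(B)$ to $\bar H$.
\end{enumerate}
Suppose ($\alpha$) is unsafe. Then $\aca+\theta$ proves $\wo(t(\bar H,C))\to\wo(B(C))$ for all $C$, for some term $t$. By Theorem \ref{ThmBoundN}, $S(\theta,\bar H)$ proves $B\emb u(\bar H)$ for some term $u$. Hence each $t'(\bar H,H_i(B))$ provably embeds into $t'(\bar H,H_i(u(\bar H)))$, which is a term in $\bar H$. So ($\beta$) is safe.

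Now carry out the construction of Lemma \ref{LemModel}. Treat every pair $(H_i,B)$ in which $H_i$ has entered the list and $B$ has been declared a pre-ptyx one level lower. We show by induction on the level that every listed $H_i$ is a ptyx in the term model. At level $0$ this follows from safety, as before. Let $H_i$ have level $n+1$, and let $B$ be an $n$-ptyx in the model. Alternative ($\alpha$) cannot have been chosen, since it would make $B(C)$ illfounded with $C$ a ptyx by the induction hypothesis. So ($\beta$) was chosen, and $H_i(B)$ is wellfounded. Thus every safe condition has a model in which all members of $\bar H$ are ptykes.

Suppose finally that $T+\theta$ proves that $Q$ is an $n$-ptyx, where $\theta$ is a true arithmetical sentence about a constant. We may assume that $\theta$ says that $Q$ and the members of $\mathcal P$ are pre-ptykes. The extension ($\alpha$) of $(\theta,\mathcal P)$, with $B=Q$, is then unsafe. By Theorem \ref{ThmBoundN}, there are closed terms $u$ and $v$ such that $\aca+\theta+\wo(v)$ proves $Q\emb u$. The members of $\mathcal P$ are ptykes, so $\wo(v)$ is true. Hence $Q\emb u$. The description of the norm follows as in the proof of Theorem \ref{thmA}.
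\end{proof}

\section{Further remarks}
Aguilera and Pakhomov \cite{AP} show that uniform $\Pi^1_2$-reflection for $T$ is equivalent over $\aca$ to ``$\norm T$ is a dilator.'' So if $T$ is $\Pi^1_2$-sound and recursively enumerable, Corollary \ref{CorDil} shows that $\aca$ plus this reflection principle has norm $(\norm T)^\infty$.

Our method needs an axiomatization by ptykes as input. One always exists, but the resulting norm is only as transparent as the ptyx. In particular, the line for $\pica$ in Theorem \ref{thmB} rests on Freund's theorem, and the line for $\kp$ rests on its classical ordinal analysis.

For $\kp$ we have followed \cite{AP} in reading ``$D$ is a dilator'' as a sentence of second-order arithmetic. One may instead ask for which $D$ the theory $\kp$ proves that $D(\alpha)$ is isomorphic to an ordinal for every ordinal $\alpha$. Lemma \ref{LemKP} does not address this.

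\begin{question}
What is the least upper bound of these dilators? Is it the $\Pi^1_2$-norm of Bar Induction?
\end{question}

At level $1$ the completion is just $\omega\cdot(1+X)$, which is why it does not appear in Theorem \ref{thmA}.

\begin{question}
At levels $n\ge2$, is the operator $\natural$ needed in Theorem \ref{thmD}? If so, can it be replaced by finitely many familiar operations on ptykes?
\end{question}

\end{document}
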